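# A short proof of the K-theoretic Selberg trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the K-theoretic Selberg trace formula of Mesland, Şengün and Wang, and of its index-theoretic form. The idea is to keep the group elements in Selberg's kernel, writing $\sum_\gamma f(u\gamma v^{-1})\,\gamma$ in place of $\sum_\gamma f(u\gamma v^{-1})$. This makes the restriction map an explicit $*$-homomorphism, from which the trace formula can be read off.

## 1. The theorems

Let $\Gamma$ be a discrete cocompact subgroup of a second countable locally compact group $G$, which is then unimodular. Group $C^*$-algebras are maximal. We write $\mathbb B$, $\mathbb K$ and $\mathcal L^1$ for the bounded, compact and trace class operators. The formula involves the following maps.

* $R$ is the representation of $G$ on $L^2(G/\Gamma)\cong L^2(\Gamma\backslash G)$. It maps $C^*G$ into $\mathbb K$, a classical fact reproved below. Hence it is a direct sum of irreducibles $\pi$ with finite multiplicities $m_\Gamma(\pi)$. Both $R$ and these $\pi$ induce maps $R_*,\pi_*:K_0(C^*G)\to\mathbb Z$.
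* $\mathbf 1:C^*\Gamma\to\mathbb C$ is the trivial representation, and $\iota:\ell^1\Gamma\to C^*\Gamma$ is the inclusion.
* $\tau_\gamma(a)=\sum_{h\in(\gamma)}a(h)$ is the trace on $\ell^1\Gamma$ attached to the conjugacy class $(\gamma)$.
* $\mathsf{Res}$ is the Hilbert $C^*\Gamma$-module obtained by completing $C_c(G)$ for the inner product $(\xi^**\eta)|_\Gamma$. The algebra $C^*G$ acts on it by convolution. We show below that it acts by compact operators, so that $\mathsf{Res}$ induces $\operatorname{res}:K_0(C^*G)\to K_0(C^*\Gamma)$.

**Theorem A.** *For all $x\in K_0(C^*G)$ and $y\in K_0(\ell^1\Gamma)$,*
$$\sum_\pi m_\Gamma(\pi)\,\pi_*(x)=R_*(x)=\mathbf 1_*\operatorname{res}(x),\qquad \mathbf 1_*\iota_*(y)=\sum_{(\gamma)}\tau_{\gamma,*}(y).$$
*The first sum has finitely many nonzero terms and the second converges absolutely. In particular, if $\iota_*(y)=\operatorname{res}(x)$, then*
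$$\boxed{\ \sum_\pi m_\Gamma(\pi)\,\pi_*(x)=\sum_{(\gamma)}\tau_{\gamma,*}(y).\ }$$

For the second theorem, let $G$ be a semisimple Lie group. As usual, it has finitely many components and its identity component has finite centre. Let $K$ be a maximal compact subgroup and put $X=G/K$. Let $\mathfrak r:K_0^G(X)\to K_0^\Gamma(X)$ be restriction. The indices below are recalled in §3.1.

**Theorem B.** *Let $D$ be any odd $G$-invariant Dirac type operator on $X$. Then:*

1. $\operatorname{res}\circ\operatorname{Ind}_G=\operatorname{Ind}_\Gamma\circ\,\mathfrak r$ *on $K_0^G(X)$;*
2. $\iota_*\circ\operatorname{Ind}_{\Gamma,L^1}=\operatorname{Ind}_\Gamma$ *on $K_0^\Gamma(X)$;*
3. $\pi_*(\operatorname{Ind}_GD)=\operatorname{ind}D_\pi$ *for all $\pi\in\widehat G$;*
4. $\tau_{\gamma,*}(\operatorname{Ind}_{\Gamma,L^1}D)=\operatorname{ind}_\gamma D$ *for all $\gamma\in\Gamma$.*

*Consequently, Theorem A with $x=\operatorname{Ind}_GD$ and $y=\operatorname{Ind}_{\Gamma,L^1}D$ gives*
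$$\boxed{\ \sum_\pi m_\Gamma(\pi)\operatorname{ind}D_\pi=\sum_{(\gamma)}\operatorname{ind}_\gamma D.\ }$$

### Previous work

These results are due to Mesland, Şengün and Wang [MSW] for semisimple $G$. The first boxed formula is their Theorem 4.13. The identities of Theorem A, together with B(1) and B(2), make up the commutative diagram of their Theorem 4.16. The rest of Theorem B is the conclusion of that theorem.

The numerical index formula goes back to Barbasch and Moscovici [BM]. Earlier K-theoretic cases are due to Fox and Haskell (see [MSW, Remark 4.17]) and to Pierrot [P]. Guo, Hochs and Wang [GHW] later studied higher indices for lattices of finite covolume, using Fréchet algebras of kernels. I know of no proof of the two theorems other than the one in [MSW].

### What is new

The contribution is the proof. It assumes no result of [MSW], nor of the paper [WW] on which [MSW] depends.

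| Step | In [MSW] | Here |
|---|---|---|
| Compactness on $\mathsf{Res}$, and $R_*=\mathbf 1_*\operatorname{res}$ | Rieffel's imprimitivity theorem, the crossed product of $G$ with $C(G/\Gamma)$, and Kasparov products (4.9–4.12) | Both are visible in the finite sum (1) |
| Spectral expansion | Kasparov modules, interior tensor products and Fredholm operators (4.1) | The blocks of a block diagonal compact operator tend to $0$ |
| B(3) | Stated without proof (4.3) | A dimension count |
| B(4) | Quoted from [WW], which uses Banach $KK$-theory and heat kernel analysis on orbifolds | Finite propagation speed and a difference of two squares |

The proof of Theorem A uses no Lie theory, which is why it holds for locally compact $G$. The proof of Theorem B needs no equal rank or spin$^c$ hypothesis.

### Conventions from K-theory

We use the following textbook facts; see [Bl].

**(K1)** If a Banach algebra is the closure of an increasing union of closed subalgebras, its $K_0$ is the direct limit of theirs. In particular, $K_0(\mathbb K\otimes B)=K_0(B)$ and
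$$K_0(\ell^1(\Gamma,\mathcal L^1))=K_0(\ell^1(\Gamma,\mathbb K))=K_0(\ell^1\Gamma).$$

**(K2)** For a Hilbert $B$-module $\mathcal E$, the canonical map $K_0(\mathbb K(\mathcal E))\to K_0(B)$ is induced by $T\mapsto JTJ^*$. Here $J:\mathcal E\to\mathcal H\otimes B$ is any adjointable isometry, with $\mathcal H$ a Hilbert space. A homomorphism $A\to\mathbb K(\mathcal E)$ thus induces a map $K_0(A)\to K_0(B)$, which is the product with $[\mathcal E]$. It sends the index of a Fredholm operator $F$ on a Hilbert $A$-module $\mathcal E'$ to that of $F\otimes1$ on $\mathcal E'\otimes_A\mathcal E$.

**(K3)** Two idempotents $p,q$ of a Banach algebra $A$ whose difference lies in a Banach ideal $I$ define a class $[p]-[q]\in K_0(I)$. A continuous functional $\tau$ on $I$ that vanishes on $[A,I]$ sends this class to $\tau(p-q)$.

## 2. Proof of Theorem A

**Restriction.** Choose a relatively compact Borel set $\Omega$ with $G=\bigsqcup_\gamma\Omega\gamma$. Cut $\xi\in C_c(G)$ into the pieces $\xi_\gamma(u)=\xi(u\gamma)$, $u\in\Omega$. Since
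$$\sum_\delta\langle\xi_\delta,\eta_{\delta\gamma}\rangle=\int_G\overline{\xi(g)}\,\eta(g\gamma)\,dg=(\xi^**\eta)(\gamma),$$
the map $\xi\mapsto\sum_\gamma\xi_\gamma\otimes\gamma$ preserves inner products. Its range is dense in $L^2(\Omega)\otimes C^*\Gamma$, because each element of $L^2(\Omega\gamma)$ is an $L^2$-limit of continuous functions supported in a fixed compact set. So it identifies $\mathsf{Res}$ with $L^2(\Omega)\otimes C^*\Gamma$.

For $f\in C_c(G)$, let $T_\gamma$ be the operator on $L^2(\Omega)$ with kernel $f(u\gamma v^{-1})$. Cutting up the integral $(f*\xi)(g)=\int f(gw^{-1})\xi(w)\,dw$ gives $(f*\xi)_\delta=\sum_\gamma T_\gamma\,\xi_{\gamma^{-1}\delta}$. Thus $f$ acts on $\mathsf{Res}$ as
$$\theta(f)=\sum_\gamma T_\gamma\otimes\gamma.\tag{1}$$
The sum is finite, and each $T_\gamma$ is Hilbert–Schmidt because its kernel is bounded. By continuity, $\theta$ maps $C^*G$ into $\mathbb K(L^2\Omega)\otimes C^*\Gamma$. So the action is by compact operators, and $\operatorname{res}=\theta_*$.

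The same cutting, applied to a right $\Gamma$-invariant $\xi$, shows that $R(f)=\sum_\gamma T_\gamma$ on $L^2(G/\Gamma)=L^2(\Omega)$. That is,
$$R=(\mathrm{id}\otimes\mathbf 1)\circ\theta.$$
Hence $R(C^*G)\subset\mathbb K$ and $R_*=\mathbf 1_*\operatorname{res}$.

**The spectral side.** Write $R=\bigoplus_i\pi_i$ on $\bigoplus_iH_i$, listing the irreducibles with multiplicity. Each $R(a)$ is compact and block diagonal, so $\|\pi_i(a)\|\to0$. Therefore $R$ factors through the $c_0$-direct sum:
$$C^*G\longrightarrow\bigoplus_i\mathbb K(H_i)\subset\mathbb K\Big(\bigoplus_iH_i\Big).$$
By (K1), the middle algebra has $K_0=\bigoplus_i\mathbb Z$, generated by rank one projections. The first arrow sends $x$ to the family $(\pi_{i,*}(x))_i$, which is therefore finitely supported. The inclusion adds its entries. Hence $R_*(x)=\sum_\pi m_\Gamma(\pi)\pi_*(x)$.

**The geometric side.** Write $y=[p]-[q]$ with idempotent matrices $p,q$ over $\ell^1\Gamma$, and put $a=\sum_jp_{jj}-\sum_jq_{jj}\in\ell^1\Gamma$. The rank of a complex idempotent matrix is its trace, so
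$$\mathbf 1_*\iota_*(y)=\sum_{h\in\Gamma}a(h)=\sum_{(\gamma)}\tau_\gamma(a)=\sum_{(\gamma)}\tau_{\gamma,*}(y),$$
with absolute convergence. $\qquad\blacksquare$

## 3. Proof of Theorem B

### 3.1. The definitions

Let $H$ be $G$ or $\Gamma$. As in [BCH, §3], a class in $K_0^H(X)$ is represented by:

* a graded Hilbert space $\mathcal H$, with a nondegenerate representation of $C_0(X)$ and a covariant unitary representation $U$ of $H$, both even;
* an odd, self-adjoint, invariant, properly supported operator $F\in\mathbb B(\mathcal H)$, such that $[F,f]$ and $(1-F^2)f$ are compact for $f\in C_0(X)$.

Complete $\mathcal H_c=C_c(X)\mathcal H$ to a Hilbert $C^*H$-module $\mathcal E_H$, using
$$\xi\cdot h=U_h^{-1}\xi,\qquad\langle\xi,\eta\rangle_H(h)=\langle\xi,U_h\eta\rangle.$$
Then $\operatorname{Ind}_H$ is the index of $F$ on $\mathcal E_H$. Explicitly, put $S=1-F^2=S_+\oplus S_-$ and form the usual idempotents
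$$P=\begin{pmatrix}S_+^2&S_+(1+S_+)F_-\\S_-F_+&1-S_-^2\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
The index is the image in $K_0(C^*H)$ of $[P]-[Q]\in K_0(\mathbb K(\mathcal E_H))$. Note that $P-Q$ is $S$ times an invariant properly supported operator. Its even part is $\varepsilon S^2$, where $\varepsilon$ is the grading.

The $L^1$-index is obtained by writing these properly supported idempotents as finite sums over $\Gamma$; see [MSW, §4.2] and [CM, §5]. Choose a real function $c\in C_c^\infty(X)$ with $\sum_\gamma c(\gamma z)^2=1$ for all $z\in X$. For a bounded $\Gamma$-invariant operator $T$, define the formal sum
$$\Theta(T)=\sum_\gamma cU_\gamma Tc\otimes\gamma.\tag{2}$$
This is (1), with the cutoff $c$ in place of a fundamental domain. The sum is finite if $T$ is properly supported. If $\Theta(T)$ and $\Theta(T')$ lie in $\ell^1(\Gamma,\mathbb B)$, then $\Theta(T)\Theta(T')=\Theta(TT')$, because
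$$\sum_\delta cU_\delta Tc\cdot cU_{\delta^{-1}\gamma}T'c=cT\Big(\sum_\delta U_\delta c^2U_\delta^{-1}\Big)U_\gamma T'c=cU_\gamma TT'c.$$
The coefficients of $\Theta(S)$ are compact, and
$$\operatorname{Ind}_{\Gamma,L^1}[\mathcal H,F]=[\Theta(P)]-[\Theta(Q)]\in K_0(\ell^1(\Gamma,\mathbb K))=K_0(\ell^1\Gamma).$$
As in [MSW], the statement of the theorem presupposes that these standard index maps are independent of choices. We use only their defining formulas.

Finally, $D$ acts on a bundle $G\times_KW$, where $W=W^+\oplus W^-$ is a finite dimensional unitary $K$-module and $K$ has volume one. The operator $D_\pi$ is the odd operator that $D$ induces on $(H_\pi\otimes W)^K$. If $K_t$ is the kernel of $e^{-tD^2}$, $t>0$, then
$$\operatorname{ind}_\gamma D=\sum_{h\in(\gamma)}\int_Xc(z)^2\operatorname{str}\big[hK_t(h^{-1}z,z)\big]\,dz=\sum_{h\in(\gamma)}\operatorname{Tr}\big(cU_h\,\varepsilon e^{-tD^2}c\big).\tag{3}$$
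The second equality holds because each operator has a smooth compactly supported kernel. Convergence is proved in §3.5.

The definition in [MSW, §3.1] has $h^{-1}$ where (3) has $h$. This only exchanges the labels $(\gamma)$ and $(\gamma^{-1})$, and does not change the sum over classes. Our labelling is the one that matches the inner product above, which is also theirs.

### 3.2. Proof of B(1)

This step follows the idea of [MSW, Lemma 4.15], applied directly to an arbitrary cycle. For $\xi,\eta\in\mathcal H_c$ and $f,f'\in C_c(G)$,
$$\langle\xi\otimes f,\eta\otimes f'\rangle=\big(f^**\langle\xi,\eta\rangle_G*f'\big)\big|_\Gamma=\langle\xi\cdot f,\eta\cdot f'\rangle_\Gamma.$$
So $\xi\otimes f\mapsto\xi\cdot f$ is an isometry $\mathcal E_G\otimes_{C^*G}\mathsf{Res}\to\mathcal E_\Gamma$. It carries $F\otimes1$ to $F$.

It is also onto. For an approximate identity $f_n$ with shrinking supports, $\xi\cdot f_n\to\xi$ in $\mathcal H$, with supports in a fixed compact set. The convergence then holds in $\mathcal E_\Gamma$, since only a fixed finite set of $\gamma$ contributes to the inner products. Now apply (K2). $\qquad\blacksquare$

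### 3.3. Proof of B(2)

We use the standard cutoff embedding $J\xi=\sum_\gamma cU_\gamma\xi\otimes\gamma$ (compare [R]). It is an isometry $\mathcal E_\Gamma\to\mathcal H\otimes C^*\Gamma$, since
$$\langle J\xi,J\eta\rangle(\gamma)=\sum_\delta\langle cU_\delta\xi,cU_{\delta\gamma}\eta\rangle=\langle\xi,U_\gamma\eta\rangle.$$
Its adjoint is $J^*(\zeta\otimes\gamma)=U_\gamma^{-1}c\zeta$. Hence $JTJ^*=\Theta(T)$ for invariant properly supported $T$. Take $T=P$ and $T=Q$, and apply (K2). $\qquad\blacksquare$

### 3.4. Proof of B(3)

View sections as functions $\xi:G\to W$ with $\xi(gk)=k^{-1}\xi(g)$. Define
$$\Phi:\mathcal E_G\otimes_\pi H_\pi\to(H_\pi\otimes W)^K,\qquad\Phi(\xi\otimes v)=\int_G\pi(g^{-1})v\otimes\xi(g)\,dg.$$
This is an isometry, since a change of variables gives
$$\langle\Phi(\xi\otimes v),\Phi(\eta\otimes v')\rangle=\int_G\langle\xi,U_h\eta\rangle\,\langle v,\pi(h)v'\rangle\,dh.$$
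To see that it is onto, take $\xi(g)=\int_Kf_n(gk)\,kw\,dk$, with $w\in W$ and $f_n$ an approximate identity. Then $\Phi(\xi\otimes v)$ tends to the $K$-average of $v\otimes w$.

By Harish-Chandra's admissibility theorem [HC], each $K$-type has finite multiplicity in $H_\pi$, so $(H_\pi\otimes W)^K$ is finite dimensional. Every odd operator on it therefore has index
$$\dim(H_\pi\otimes W^+)^K-\dim(H_\pi\otimes W^-)^K.$$
This applies to $D_\pi$, and also to $F\otimes1$, whose index is $\pi_*(\operatorname{Ind}_GD)$ by (K2). $\qquad\blacksquare$

### 3.5. Proof of B(4)

We use two basic facts about Dirac type operators on complete manifolds [HR, Chapter 10].

* The operator $e^{isD}$ moves supports by at most $|s|$.
* The class $[D]$ is represented by the properly supported operator $F=\chi(D)$. Here $\chi$ is an odd increasing function with limits $\pm1$, chosen so that $\widehat{\chi'}\in C_c^\infty(\mathbb R)$.

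Call $\varphi(\lambda)=\int\hat\varphi(s)e^{is\lambda}\,ds$ *good* if $\hat\varphi$ is smooth and $\hat\varphi^{(j)}(s)=O(e^{-r|s|})$ for all $j,r\ge0$. The only estimate we need is the following, proved by the finite propagation method of [CGT].

**Lemma.** *If $\varphi$ is good, then $\Theta(\varphi(D))\in\ell^1(\Gamma,\mathcal L^1)$.*

*Proof.* Fix an integer $N>\dim X$ and a compact neighbourhood $L$ of $\operatorname{supp}c$. The local elliptic estimate reads $\|c\zeta\|_{H^N}\le C\sum_{j\le N}\|1_LD^j\zeta\|$. The inclusion $H^N\to L^2$ is trace class on sections supported in $L$. Hence
$$\|cU_\gamma\varphi(D)c\|_1\le C'\sum_{j\le N}\|1_LD^j\varphi(D)1_{\gamma L}\|\le C'\sum_{j\le N}\int_{|s|\ge d(L,\gamma L)}|\hat\varphi^{(j)}(s)|\,ds.$$
The second inequality holds because $1_Le^{isD}1_{\gamma L}=0$ for $|s|<d(L,\gamma L)$.

Let $n(r)$ be the number of $\gamma$ with $d(L,\gamma L)\le r$. It grows at most exponentially, since volumes of balls in $X$ do and the translates of $L$ have bounded overlap. Summing over $\gamma$ therefore gives at most
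$$C'\sum_{j\le N}\int n(|s|)\,|\hat\varphi^{(j)}(s)|\,ds<\infty.\qquad\square$$

For invariant $T$ with $\Theta(T)\in\ell^1(\Gamma,\mathcal L^1)$, put
$$\operatorname{tr}_\gamma T=(\operatorname{Tr}\otimes\tau_\gamma)\,\Theta(T)=\sum_{h\in(\gamma)}\operatorname{Tr}(cU_hTc).$$
This is a trace, since $\Theta$ is multiplicative. It vanishes on odd operators.

Set $a=1-\chi^2$ and $b(\lambda)=e^{-t\lambda^2/2}$. Both functions are even and equal $1$ at $0$. Both are good, since $\hat a\in C_c^\infty$ and $\hat b$ is a Gaussian. As $S=a(D)$, the Lemma gives $\Theta(P-Q)\in\ell^1(\Gamma,\mathcal L^1)$. By (K1), (K3) and (3),
$$\tau_{\gamma,*}(\operatorname{Ind}_{\Gamma,L^1}D)=\operatorname{tr}_\gamma(P-Q)=\operatorname{tr}_\gamma\big(\varepsilon a(D)^2\big),\qquad\operatorname{ind}_\gamma D=\operatorname{tr}_\gamma\big(\varepsilon b(D)^2\big).$$

To compare these numbers, factor
$$a^2-b^2=\varphi\psi,\qquad\varphi=\frac{a-b}{\lambda},\qquad\psi=\lambda\,(a+b).$$
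The functions $\varphi$ and $\psi$ are odd, and $\psi$ is clearly good. So is $\varphi$: since $(a-b)(0)=0$,
$$i\hat\varphi(s)=\int_{-\infty}^s(\hat a-\hat b)=-\int_s^\infty(\hat a-\hat b).$$
Now $\psi(D)$ commutes with $\varphi(D)$ and anticommutes with $\varepsilon$. As in the McKean–Singer argument, the trace property gives
$$\operatorname{tr}_\gamma\big(\varepsilon\varphi(D)\psi(D)\big)=\operatorname{tr}_\gamma\big(\psi(D)\varepsilon\varphi(D)\big)=-\operatorname{tr}_\gamma\big(\varepsilon\varphi(D)\psi(D)\big).$$
So this trace is zero and the two numbers agree. This proves B(4) and completes the proof of Theorem B. $\qquad\blacksquare$

## 4. A remark on the hypothesis $\iota_*(y)=\operatorname{res}(x)$

This hypothesis is the one in [MSW, Theorem 4.13]. It cannot be removed by extending the maps $\tau_{\gamma,*}$ to $K_0(C_r^*\Gamma)$, even when $\Gamma$ is hyperbolic (compare [MSW, Remark 4.14]).

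Take $G=Sp(n,1)$ with $n\ge2$, and let $p\in C^*G$ be the Kazhdan projection. Then $R_*[p]=1$. On the other hand, composing $\theta$ with the regular representation of $\Gamma$ gives the regular representation of $G$, which has no nonzero invariant vector. So $\operatorname{res}[p]$ maps to $0$ in $K_0(C_r^*\Gamma)$.
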